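\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hb}{\overline{h}}

\begin{document}

\title[A short proof of the dual Cheeger inequality]{A short proof of the
dual Cheeger inequality for the normalized graph Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer and Jost proved that the largest eigenvalue of the normalized Laplace
operator of a connected graph lies between $2\hb$ and
$1+\sqrt{1-(1-\hb)^2}$, where $\hb$ is the dual Cheeger constant. We give a
proof of a few lines, valid for arbitrary weights and loops. The upper bound
follows by integrating the definition of $\hb$ over level sets and applying
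the inequality of the arithmetic and geometric means on each edge. The same
computation yields the case of equality, the Cheeger estimate for the
smallest nontrivial eigenvalue, and the corresponding estimates in terms of
neighborhood graphs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The eigenvalues of a Laplace operator are constrained by the ways in which
the underlying space can be divided. The model for such statements is
Cheeger's lower bound for the first nonzero eigenvalue of a compact
Riemannian manifold \cite{Cheeger}. It was carried over to graphs by
Dodziuk, Alon, Milman, Mohar and others; see \cite{Mohar, Chung}. On a graph
the spectrum also has an upper end, and what matters there is whether the
graph contains a nearly bipartite piece. Bauer and Jost \cite{BJ} measured
this by the dual Cheeger constant $\hb$. Their main estimate
\cite[Theorem 3.2]{BJ} says that the largest eigenvalue of the normalized
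Laplace operator $\Delta$ satisfies
\[
 2\hb\le\lambda_{N-1}\le 1+\sqrt{1-(1-\hb)^2}.
\]

The difficulty lies in the upper bound. The proof in \cite{BJ} passes to the
operator $2I-\Delta$ and, following Desai and Rao \cite{DR}, builds a second
graph by duplicating vertices and rerouting edges. On that graph it proves a
Cheeger estimate by means of a co-area formula, the Cauchy--Schwarz
inequality and a quadratic inequality for the Rayleigh quotient. Finally,
cuts of the second graph are translated back to the first. Later treatments
of this bound \cite{BHJ, Liu, Muranova} follow the same outline.

The shortest earlier argument known to us is the independent one of
Trevisan \cite{Trevisan}, which Atay and Liu extended to signed graphs
\cite{AL}. It needs no second graph. It averages over two-sided level sets
of an eigenfunction, bounds the contribution of an edge by distinguishing
cases, applies the Cauchy--Schwarz inequality, and then estimates the two
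resulting factors. Its conclusion is $\lambda_{N-1}\le2-\frac12(1-\hb)^2$,
which is strictly weaker than the bound above unless the graph is bipartite.

We keep Trevisan's level sets and replace all the subsequent steps by one
inequality between two numbers. The idea is to count the edges that
\emph{join} two level sets, as the definition of $\hb$ does, instead of the
edges that leave them or stay inside one of them. Integration over the
levels then controls the smaller of the two squared values at the ends of an
edge. The sum of the two squares is controlled by the norm, and the product
of the two values is bounded by a linear combination of these two
quantities. Adding over the edges gives the bound of Bauer and Jost with its
exact constant. No auxiliary graph or operator, no distinction of cases and
no Cauchy--Schwarz inequality is needed, and loops require no separate
treatment.

Both ingredients have precedents. The integration step is the averaging in
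\cite{Trevisan}, written for the complementary set of edges. In another form
it is part of the $\ell^1$ characterization of $\hb$ in \cite{SYZ}. Giving
unequal weights to the two ends of an edge is a familiar device for bounding
the spectral radius of trees and oriented graphs. In particular, our constant
has the same form as Hayes' bound $2\sqrt{k(D-k)}$ for the adjacency spectral
radius of a graph of maximum degree $D\ge2k$ that has an orientation with
indegrees at most $k$; see \cite{Hayes} and \cite{DM}. What we contribute is
the observation that these two ingredients alone prove the theorem.

The whole proof is in Section \ref{dual}. In the last two sections we use the
same computation to recover the Cheeger-type estimates of \cite{BJ} for
neighborhood graphs, and we show by an example that the upper bound is
optimal.

\section{The graph Laplace operator and notation}

Let $\Gamma$ be a finite, connected, undirected graph whose vertex set $V$
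has $N\ge2$ elements. It carries weights $w_{ij}=w_{ji}\ge0$, with $w_{ij}>0$
exactly when $i$ and $j$ are neighbors. Loops are allowed. Double sums run
over all ordered pairs of vertices, including those with $i=j$. For a vertex
$i$ and sets $A,B\subseteq V$ we write
\[
 d_i=\sum_jw_{ij},\qquad \vol(A)=\sum_{i\in A}d_i,\qquad
 |E(A,B)|=\sum_{i\in A,\,j\in B}w_{ij}.
\]
Real functions on $V$ have the inner product $(u,v)=\sum_id_iu(i)v(i)$ and
the norm $\|u\|=(u,u)^{1/2}$. We put $u_\pm=\max\{\pm u,0\}$.

The transition operator is $Pu(i)=\frac1{d_i}\sum_jw_{ij}u(j)$, and the
normalized Laplace operator is $\Delta=I-P$. From the definitions,
\begin{equation}\label{forms}
 (u,Pv)=\sum_{i,j}w_{ij}u(i)v(j),\qquad
 (u,\Delta u)=\frac12\sum_{i,j}w_{ij}\bigl(u(i)-u(j)\bigr)^2 .
\end{equation}
Thus $\Delta$ is selfadjoint, its kernel consists of the constants, and its
eigenvalues can be listed as $0=\lambda_0<\lambda_1\le\dots\le\lambda_{N-1}$.
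The largest one is the maximum of $(u,\Delta u)/\|u\|^2$ over all $u\ne0$.

\section{The dual Cheeger constant and the largest eigenvalue}\label{dual}

The dual Cheeger constant of $\Gamma$ is
\[
 \hb=\max_{V_1,V_2}\frac{2|E(V_1,V_2)|}{\vol(V_1)+\vol(V_2)},
\]
where $V_1,V_2$ range over the pairs of disjoint nonempty subsets of $V$. We
have $\hb>0$ because some edge joins two distinct vertices, and $\hb\le1$
because $|E(V_1,V_2)|$ exceeds neither $\vol(V_1)$ nor $\vol(V_2)$.

The next lemma contains all the work.

\begin{lemma}\label{key}
Let $0<\eta\le1$ and $f,g:V\to[0,\infty)$. Suppose that for every $t>0$ the
sets $A_t=\{i:f(i)^2>t\}$ and $B_t=\{j:g(j)^2>t\}$ satisfy
\begin{equation}\label{hyp}
 2|E(A_t,B_t)|\le\eta\,\bigl(\vol(A_t)+\vol(B_t)\bigr).
\end{equation}
Then
\[
 2(f,Pg)\le\sqrt{\eta(2-\eta)}\,\bigl(\|f\|^2+\|g\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $\gamma=\sqrt{\eta(2-\eta)}$ and
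$Q=\|f\|^2+\|g\|^2=\sum_{i,j}w_{ij}(f(i)^2+g(j)^2)$. A vertex $i$ lies in
$A_t$ exactly when $t<f(i)^2$, and likewise for $B_t$. Integrating
\eqref{hyp} over $t>0$ therefore gives
\begin{equation}\label{int}
 2\sum_{i,j}w_{ij}\min\{f(i)^2,g(j)^2\}\le\eta\,Q .
\end{equation}
By the inequality of the arithmetic and geometric means,
\begin{equation}\label{amgm}
 2\gamma ab\le(2-\eta)a^2+\eta b^2=\eta(a^2+b^2)+2(1-\eta)a^2 .
\end{equation}
Take for $a$ the smaller and for $b$ the larger of $f(i)$ and $g(j)$,
multiply by $w_{ij}$, and sum. By \eqref{int},
\[
 2\gamma\,(f,Pg)\le\eta\,Q+(1-\eta)\,\eta\,Q=\gamma^2Q. \qedhere
\]
\end{proof}

\begin{theo}[Bauer--Jost]\label{main}
The largest eigenvalue of $\Delta$ satisfies
\[
 2\hb\le\lambda_{N-1}\le1+\sqrt{1-(1-\hb)^2}.
\]
\end{theo}

\begin{proof}
For the lower bound we use the standard test function. Let $V_1,V_2$ attain
$\hb$, and let $v$ be $1$ on $V_1$, $-1$ on $V_2$ and $0$ elsewhere. Then
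$\|v\|^2=\vol(V_1)+\vol(V_2)$, and $(v,\Delta v)\ge4|E(V_1,V_2)|$ by
\eqref{forms}. Hence $\lambda_{N-1}\ge2\hb$.

For the upper bound, let $u$ be an eigenfunction for $\lambda_{N-1}$ with
$\|u\|=1$, and take $f=u_+$ and $g=u_-$. The sets $A_t$ and $B_t$ are
disjoint, so \eqref{hyp} holds with $\eta=\hb$ by the definition of $\hb$
(and trivially if one of them is empty). Since $(u_\pm,Pu_\pm)\ge0$ and
$\|u_+\|^2+\|u_-\|^2=1$, Lemma \ref{key} gives
\[
 \lambda_{N-1}-1=-(u,Pu)\le2(u_+,Pu_-)\le\sqrt{\hb(2-\hb)}
 =\sqrt{1-(1-\hb)^2}. \qedhere
\]
\end{proof}

\begin{rem}
The proof also shows that the upper bound is attained only by bipartite
graphs. Indeed, if it is attained, then \eqref{amgm} is an equality for every
ordered pair of neighbors $i,j$. This means $(2-\eta)a^2=\eta b^2$, so
$u(i)>0$ if and only if $u(j)<0$. As $\Gamma$ is connected, $u$ vanishes
nowhere and changes sign along every edge. Conversely, a bipartite graph has
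$\hb=1$, and both bounds equal $2$.
\end{rem}

\section{The Cheeger estimate and neighborhood graphs}

Lemma \ref{key} does not require $f$ and $g$ to have disjoint supports. For
$f=g$ it yields the strong form of the Cheeger estimate, which thus becomes a
second case of the same inequality. Recall that the Cheeger constant $h$ is
the minimum of $|E(S,V\setminus S)|/\vol(S)$ over the nonempty sets $S$ with
$\vol(S)\le\frac12\vol(V)$.

\begin{coro}\label{cheeger}
If $u\neq0$ is orthogonal to the constants and $Pu=\theta u$, then
$\theta\le\sqrt{1-h^2}$. In particular, $\lambda_1\ge1-\sqrt{1-h^2}$.
\end{coro}

\begin{proof}
The function $u$ takes both signs. Replacing it by $-u$ if necessary, we may
assume that $\{i:u(i)>0\}$ has volume at most $\frac12\vol(V)$. Every subset
$S$ of this set satisfies
\[
 |E(S,S)|=\vol(S)-|E(S,V\setminus S)|\le(1-h)\vol(S).
\]
So Lemma \ref{key} applies to $f=g=u_+$ with $\eta=1-h$. (If $h=1$, apply it
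with $\eta>0$ and let $\eta\to0$.) Since $u\le u_+$, we obtain
\[
 \theta\|u_+\|^2=(u_+,Pu)\le(u_+,Pu_+)\le\sqrt{1-h^2}\,\|u_+\|^2.\qedhere
\]
\end{proof}

Following \cite{BJ}, the neighborhood graph $\Gamma[l]$ of order $l\ge1$ is
the graph on $V$ with weights $w_{ij}[l]=d_iP^l(i,j)$, where $P^l(i,j)$
denotes the matrix entries of $P^l$. These weights are symmetric because
$P^l$ is selfadjoint, and they give the same degrees $d_i$ because $P^l$
fixes the constants. Hence $\Gamma[l]$ has the same inner product as $\Gamma$,
and its transition operator is $P^l$. Let $h[l]$ and $\hb[l]$ be its Cheeger
and dual Cheeger constants. We recover \cite[Corollaries 5.1 and 5.5]{BJ}.

\begin{coro}
For every $l\ge1$ we have $\lambda_1\ge1-(1-h[l]^2)^{\frac1{2l}}$. Moreover,
\[
 \lambda_{N-1}\le
 \begin{cases}
  1+\bigl(1-h[l]^2\bigr)^{\frac1{2l}}&\text{if $l$ is even,}\\[2pt]
  1+\bigl(1-(1-\hb[l])^2\bigr)^{\frac1{2l}}&\text{if $l$ is odd.}
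 \end{cases}
\]
\end{coro}

\begin{proof}
The proofs of Lemma \ref{key} and of the first assertion of Corollary
\ref{cheeger} do not use connectedness, so they apply to $\Gamma[l]$. Thus
$(1-\lambda_k)^l\le\sqrt{1-h[l]^2}$ for all $k\ge1$, which gives both
estimates involving $h[l]$. If $l$ is odd, then $\Gamma[l]$ contains every
edge of $\Gamma$ and is therefore connected. The largest eigenvalue of its
Laplace operator is $1+(\lambda_{N-1}-1)^l$, and Theorem \ref{main} gives the
remaining estimate.
\end{proof}

\section{An example}

Equality holds in \eqref{amgm} when $b/a=\sqrt{(2-\eta)/\eta}$. This suggests
looking at functions that decay geometrically along a weighted path, as on
the weighted half-lines of \cite{BHJ}.

Fix $0<\eta\le1$, and put $q=(2-\eta)/\eta$ and
$\gamma=\sqrt{\eta(2-\eta)}=2\sqrt q/(1+q)$. Take the path on
$\{1,\dots,N\}$ with weights $w_{i,i+1}=q^i$, and add loops with $w_{11}=1$
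and $w_{NN}=q^N$. Then $d_i=q^{i-1}(1+q)$ for all $i$, so the edge
$\{i-1,i\}$ has weight $\frac\eta2d_i$. Assigning each edge between $V_1$ and
$V_2$ to its larger endpoint shows that $\hb\le\eta$. The function
$u(i)=(-1)^iq^{-i/2}$ satisfies
\[
 \|u\|^2=N\,\frac{1+q}{q},\qquad
 (u,Pu)=\frac{1+q}{q}-\frac{2(N-1)}{\sqrt q}.
\]
Together with Theorem \ref{main}, this yields
\[
 \gamma-\frac{1+\gamma}{N}\le\lambda_{N-1}-1\le\sqrt{\hb(2-\hb)}\le\gamma .
\]
Hence $\hb\to\eta$ and $\lambda_{N-1}\to1+\gamma$ as $N\to\infty$. For the
class of graphs considered here, no continuous function of $\hb$ can
therefore improve the upper bound of Theorem \ref{main} at any point of
$(0,1]$.

\end{document}
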